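\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\coana}{\mathbf{\Pi}^1_1}
\newcommand{\fsigma}{\mathbf{\Sigma}^0_2}
\newcommand{\gdelta}{\mathbf{\Pi}^0_2}
\newcommand{\fsigmadelta}{\mathbf{\Pi}^0_3}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\baire}{\omega^\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Borel $\sigma$-ideals with the covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A $\sigma$-ideal $I$ of compact sets has the covering property if
  every analytic set either is covered by countably many members of
  $I$ or contains a compact set outside $I$. The two classical
  examples, the countable compact sets and the closed sets of extended
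  uniqueness, are complete coanalytic. A problem going back to Kechris
  asks whether a nontrivial example can be Borel. We show that it can.
  In fact, every $\gdelta$ $\sigma$-ideal containing the singletons
  can be shrunk to one which has the covering property, is still
  $\gdelta$ and still contains the singletons. We also prove that both
  classical examples are intersections of $\gdelta$ $\sigma$-ideals
  with the covering property. As applications, we obtain a translation
  invariant, calibrated $\gdelta$ $\sigma$-ideal which fails Solecki's
  property $(*)$ and whose forcing is $\baire$-bounding, as well as
  new analytic ideals with topological representations in the sense of
  Kwela and Sabok.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that a perfect set theorem can
hold for a Borel notion of smallness of compact sets. Throughout, $X$
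is a compact metric space and $K(X)$ is the compact space of its
compact subsets, with the Vietoris topology. A family
$I\subseteq K(X)$ is \textit{hereditary} if it is closed under taking
compact subsets. It is a \textit{$\sigma$-ideal} if, in addition, it
contains every compact set which is a countable union of its members.
As in \cite{kwela.sabok}, \emph{we require that every $\sigma$-ideal
  contain all singletons}. We call $I$ \textit{nontrivial} if
$X\notin I$, and we call the compact sets outside $I$
\textit{$I$-positive}. The family of all subsets of $X$ that can be
covered by countably many members of $I$ is denoted by $I^\ext$.

By the dichotomy of Kechris, Louveau and Woodin \cite{klw}, a
coanalytic $\sigma$-ideal is either $\gdelta$ or $\coana$-complete,
and an analytic one is always $\gdelta$. The $\gdelta$ side of this
dichotomy also governs a class of ideals on countable sets. For a
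countable dense set $D\subseteq X$ put
$J_I=\{a\subseteq D:\cl(a)\in I\}$. These ideals were used by Sabok
and Zapletal \cite{sz} to study the forcing $P_I$ of Borel sets
outside $I^\ext$. An ideal isomorphic to some $J_I$ is said to have a
\textit{topological representation}. Kwela and Sabok
\cite{kwela.sabok} characterized such ideals combinatorially and
showed that the analytic ones are exactly those which come from
$\gdelta$ $\sigma$-ideals. In both settings one is thus led to ask
which structural properties of a $\sigma$-ideal are compatible with
its being $\gdelta$.

A $\sigma$-ideal $I$ has the \textit{covering property} if every
analytic set outside $I^\ext$ contains an $I$-positive compact set.
For the countable compact sets this is Souslin's perfect set theorem.
For the $\sigma$-ideal $U_0$ of closed sets of extended uniqueness in
the circle it is the theorem of Debs and Saint Raymond \cite{dsr},
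which solved the category problem for sets of uniqueness (see also
\cite{kl.book,kl.covering}). Both $\sigma$-ideals are
$\coana$-complete. Moreover, the general criterion for the covering
property given in \cite{dsr} has among its hypotheses that the
$\sigma$-ideal is non-Borel below every positive set. The problem
whether a nontrivial $\gdelta$ $\sigma$-ideal can have the covering
property goes back to Kechris. We refer to
\cite{kechris.survey,uzcategui,mz} for background.

The familiar $\gdelta$ $\sigma$-ideals, such as those of nowhere dense
sets or of null sets, fail the covering property for a common reason.
They satisfy the following condition, isolated by Solecki
\cite{sol.jems}:
\begin{itemize}
\item[$(*)$] every set in $I^\ext$ is contained in a $\gdelta$ set all
  of whose compact subsets belong to $I$.
\end{itemize}
Kechris \cite{k2} asked whether every $\gdelta$ $\sigma$-ideal at
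least contains all compact subsets of some dense $\gdelta$ set. This
would have ruled out the covering property. M\'atrai \cite{matrai}
found a counterexample, and Solecki \cite{sol.jems} constructed
further $\gdelta$ $\sigma$-ideals without $(*)$. These are the closest
earlier results known to us. The covering property asks for much more:
M\'atrai's phenomenon has to recur inside every positive set,
including the positive sets that were created in order to produce it.
Our main result says that this can be arranged below any $\gdelta$
$\sigma$-ideal.

\begin{theorem}\label{main}
  Every $\gdelta$ $\sigma$-ideal $I_0\subseteq K(X)$ contains a
  $\gdelta$ $\sigma$-ideal $I$ with the covering property. If $I_0$ is
  invariant under a compact group of isometries of $X$, then $I$ can
  be chosen invariant under that group.
\end{theorem}

Recall that $I$ is \textit{calibrated} if for every $I$-positive $K$
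and every sequence of sets $K_n\in I$, the set
$K\setminus\bigcup_nK_n$ has an $I$-positive compact subset.

\begin{corollary}\label{example}
  On the circle, as well as on the Cantor group, there is a
  nontrivial, translation invariant $\gdelta$ $\sigma$-ideal $I$ with
  the covering property. It is calibrated and does not satisfy $(*)$,
  and the forcing $P_I$ is proper and $\baire$-bounding.
\end{corollary}

\begin{proof}
  Apply Theorem \ref{main} to an invariant metric and the
  $\sigma$-ideal $I_0$ of compact sets of Haar measure zero. If
  $K\notin I$ and $K_n\in I$, then
  $K\setminus\bigcup_nK_n\notin I^\ext$, so the covering property
  gives calibration. All sets in $I^\ext$ are meager, so every dense
  $\gdelta$ set has an $I$-positive compact subset. Hence $(*)$ fails
  for any countable dense set. Finally, since $I^\ext$ is generated by
  closed sets, $P_I$ is proper and has the continuous reading of names
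  \cite[Theorem 4.1.2]{zapletal}. Such a forcing is $\baire$-bounding
  whenever the compact sets are dense in it
  \cite[Theorem 3.3.2]{zapletal}.
\end{proof}

The $\sigma$-ideal in Theorem \ref{main} can be made to contain much
more than the singletons. Let $\Prob(X)$ be the space of Borel
probability measures on $X$ with the weak$^*$ topology. We say that a
family $\mathcal A\subseteq K(X)$ is \textit{of Rajchman type} if
there are continuous convex functions $p_t:\Prob(X)\to[0,1]$,
$t<\omega$, such that $\mathcal A$ consists of the compact sets which
carry no probability measure $\mu$ with $\lim_tp_t(\mu)=0$. On the
circle, the functions $p_t(\mu)=|\hat\mu(t)|$ give $U_0$.

\begin{theorem}\label{between}
  Let $I_0$ be a $\gdelta$ $\sigma$-ideal and let
  $\mathcal A\subseteq I_0$ be either $\fsigma$ or of Rajchman type.
  Then there is a $\gdelta$ $\sigma$-ideal $I$ with the covering
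  property such that $\mathcal A\subseteq I\subseteq I_0$.
\end{theorem}

It follows that each instance of the theorems of Souslin and of Debs
and Saint Raymond is an instance of a covering theorem for a Borel
$\sigma$-ideal.

\begin{corollary}\label{intersection}
  Let $I_1$ be the $\sigma$-ideal generated by a family which is
  $\fsigma$ or of Rajchman type; for instance, the countable compact
  sets or $U_0$. For every analytic set $A\notin I_1^\ext$ there is a
  $\gdelta$ $\sigma$-ideal $I\supseteq I_1$ with the covering property
  such that $A\notin I^\ext$. In particular, $I_1$ is an intersection
  of $\gdelta$ $\sigma$-ideals with the covering property.
\end{corollary}

We do not know whether this conclusion holds for every coanalytic
$\sigma$-ideal with the covering property.

Our last result concerns ideals on countable sets. Recall that $J'$ is
\textit{Kat\v etov below} $J$, in symbols $J'\leq_KJ$, if there is a
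function $f:\bigcup J\to\bigcup J'$ such that $f^{-1}(a)\in J$ for all
$a\in J'$. The two ideals of Farah and Solecki \cite{farah.solecki}
are represented by $\sigma$-ideals with $(*)$. Ideals of this kind do
not form a basis, even locally, for the analytic ideals with
topological representations.

\begin{theorem}\label{katetov}
  Every analytic ideal with a topological representation contains a
  $\fsigmadelta$ ideal $J$ on the same set which has a topological
  representation and satisfies $J_{I'}\not\leq_KJ\restriction b$ for
  every $b\notin J$ and every $\sigma$-ideal $I'$ with $(*)$ on a
  compact metric space.
\end{theorem}

\bigskip

Section \ref{sec:fixed} describes the construction on which all the
results are based. In Section \ref{sec:covering} we verify its
properties and prove Theorem \ref{main}. Theorem \ref{between} and
Corollary \ref{intersection} are the subject of Section
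\ref{sec:between}, and Theorem \ref{katetov} is deduced in Section
\ref{sec:katetov}.

\section{A fixed point construction}\label{sec:fixed}

A \textit{portion} of a compact set $P$ is the closure of a nonempty
relatively open subset of $P$. Given a hereditary family $I$, a
compact set is \textit{$I$-perfect} if it is nonempty and has no
portion in $I$. We use the theorem of Solecki \cite{sol.covering}
that, for any family $I$ of closed sets, every analytic set outside
$I^\ext$ has a $\gdelta$ subset outside $I^\ext$. It gives the
following standard lemma.

\begin{lemma}\label{perfect}
  Let $I\subseteq K(X)$ be hereditary and contain all singletons.
  \begin{itemize}
  \item[(a)] Every analytic set $A\notin I^\ext$ contains a dense
    $\gdelta$ subset of some $I$-perfect set.
  \item[(b)] $I$ is a $\sigma$-ideal if and only if every compact set
    outside $I$ contains an $I$-perfect set.
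  \end{itemize}
\end{lemma}

\begin{proof}
  (a) Take a $\gdelta$ set $H\subseteq A$ outside $I^\ext$ and remove
  from it all basic open sets $U$ with $U\cap H\in I^\ext$. What
  remains is a nonempty $\gdelta$ set with no nonempty relatively open
  subset in $I^\ext$. Its closure is $I$-perfect.

  (b) If $I$ is a $\sigma$-ideal, then a compact set outside $I$ is
  outside $I^\ext$, and (a) applies. For the converse, note that by
  the Baire category theorem no $I$-perfect set belongs to $I^\ext$.
\end{proof}

Let us explain the idea of the construction. We want the positive sets
to form a countable union of closed families $F_n$. To find a compact
subset of a dense $\gdelta$ subset of $P$, one replaces $P$ by
finitely many small portions and repeats this inside each of them.
These portions are positive, but we cannot bound the index $m$ for
which they belong to $F_m$. The sets obtained in this way may
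therefore converge to a finite set. The remedy is to add a second
layer of portions, which approximates $P$ with a precision depending
on $m$. If the first layer degenerates in the limit, then the second
one converges to $P$ and the limit is positive anyway. The second
layer is protected by a third, and so on. The last layer is
unprotected and may be lost, so the number of layers has to grow as we
go deeper.

The use of many approximations on separated scales is borrowed from
the averaging arguments of Kechris and Louveau for $U_0$
\cite{kl.book,kl.covering}. Since $P$ may itself be one of the new
positive sets, the definition has to be implicit, somewhat like the
Figiel--Johnson definition of the Tsirelson norm \cite{fj}. Banach
space methods were used earlier to construct $\gdelta$ $\sigma$-ideals
in \cite{sol.jems}.

Write $\rho$ for the metric of $X$. For $r\geq0$ and $K\in K(X)$ put
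$$\ball(r,K)=\{x\in X:\exists y\in K\ \ \rho(x,y)\leq r\}$$
and $\ball(r,x)=\ball(r,\{x\})$. Note that these sets are closed.

A \textit{stack} is a closed, possibly empty, subset of
$K(X)\setminus\{\emptyset\}$ which is closed under taking compact
supersets. A \textit{system} is a family
$S=\langle S^d_n:d,n<\omega\rangle$ of stacks such that
$S^{d+1}_n\subseteq S^d_n$ for all $d,n$, and $S^d_n=\emptyset$
whenever $n\leq d$. Inclusions and intersections of systems are taken
coordinatewise. For every system we use the convention
$$S^d_\infty=K(X)\setminus\{\emptyset\}.$$

Let $I_0$ be a $\gdelta$ $\sigma$-ideal. A \textit{presentation} of
$I_0$ is a system $B$ such that $\bigcup_{n<\omega}B^d_n=K(X)\setminus
I_0$ for every $d$. To see that one exists, write $K(X)\setminus I_0$
as an increasing union of closed families and let $C_n$ consist of all
compact supersets of members of the $n$-th family. Since $K(X)$ is
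compact and inclusion is a closed relation, $C_n$ is a stack. Since
$I_0$ is hereditary, $\bigcup_nC_n=K(X)\setminus I_0$. So we can take
$B^d_n=C_n$ for $n>d$.

The construction has two parameters, which we now fix: a presentation
$B$ of $I_0$, and a decreasing sequence of positive \textit{radii}
$r_l$, $l<\omega$, converging to $0$. Put $r_\infty=0$ and regard
$\omega\cup\{\infty\}$ as the one-point compactification of $\omega$.
For a system $S$, a compact set $K$, $d<\omega$ and
$l,m\in\omega\cup\{\infty\}$, define the \textit{layer}
$$L^d_S(K,l,m)=\{x\in X:K\cap\ball(r_l,x)\in S^{d+1}_m\}.$$
It increases with $K$ and with $S$, and decreases with $d$. Also,
\begin{equation}\label{last}
  L^d_S(K,l,\infty)=\ball(r_l,K)\quad\mbox{and}\quad
  L^d_S(K,\infty,\infty)=K.
\end{equation}

\begin{lemma}\label{limit}
  Let $S(0)\supseteq S(1)\supseteq\ldots$ be systems with intersection
  $S$. Suppose that $K_i\to K$, $x_i\to x$, $l^i\to l$, $m^i\to m$ and
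  that $x_i\in L^d_{S(i)}(K_i,l^i,m^i)$ for each $i$. Then
  $x\in L^d_S(K,l,m)$. In particular, all layers are compact.
\end{lemma}

\begin{proof}
  The sets $M_i=K_i\cap\ball(r_{l^i},x_i)$ are nonempty. Passing to a
  subsequence, we may assume that they converge to a nonempty compact
  set $M$. As $r_{l^i}\to r_l$, we have
  $M\subseteq K\cap\ball(r_l,x)$. If $m=\infty$, this is all we need.
  Otherwise $m^i=m$ for large $i$. Then for each $h$ almost all $M_i$
  lie in the closed family $S(h)^{d+1}_m$, so $M\in S^{d+1}_m$. The
  last assertion follows by varying only the points $x_i$.
\end{proof}

For $n>d$, a \textit{$(d,n)$-ladder} is a sequence
$$n\leq l_0\leq l_1\leq\ldots\leq l_k=\infty,\qquad\mbox{where }
k=2^n+d,$$
of elements of $\omega\cup\{\infty\}$. Note that $k\geq2$. Given a
system $S$, define $\Phi(S)$ as follows. If $n\leq d$, then
$\Phi(S)^d_n=\emptyset$. If $n>d$, then a compact set $K$ belongs to
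$\Phi(S)^d_n$ if either $K\in B^d_n$, or there is a $(d,n)$-ladder
such that
$$L^d_S(K,l_j,l_{j+1})\in S^d_{n-1}\quad\mbox{for every }j<k.$$
In the latter case we call the ladder a \textit{witness} for $K$.

\begin{lemma}\label{operator}
  The operation $\Phi$ is monotone and has the following properties.
  \begin{itemize}
  \item[(a)] If $S(i)$ is a decreasing sequence of systems with
    intersection $S$, $K_i\to K$ and $K_i\in\Phi(S(i))^d_n$ for each
    $i$, then $K\in\Phi(S)^d_n$.
  \item[(b)] If $S$ is a system, then so is $\Phi(S)$, and
    $S^d_n\subseteq\Phi(S)^d_{n+1}$ for all $d,n$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Monotonicity holds because layers increase with $S$ and stacks are
  closed under supersets.

  (a) If infinitely many $K_i$ belong to $B^d_n$, then so does $K$.
  Otherwise we may assume that each $K_i$ has a witness
  $l^i_0,\ldots,l^i_k$. Pass to a subsequence along which each $l^i_j$
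  converges to some $l_j$ and each layer
  $L^d_{S(i)}(K_i,l^i_j,l^i_{j+1})$ converges to some compact set
  $Q_j$. Then $l_0,\ldots,l_k$ is a $(d,n)$-ladder. We have
  $Q_j\in S^d_{n-1}$, since the families $S(i)^d_{n-1}$ are closed and
  decreasing. By Lemma \ref{limit},
  $Q_j\subseteq L^d_S(K,l_j,l_{j+1})$. So this ladder is a witness for
  $K$.

  (b) The family $\Phi(S)^d_n$ is closed, by (a) applied to a constant
  sequence of systems. It is closed under supersets because layers
  increase with $K$. It does not contain $\emptyset$ because all
  layers of $\emptyset$ are empty. Deleting the first term from a
  witness for $K\in\Phi(S)^{d+1}_n$ gives a witness for
  $K\in\Phi(S)^d_n$. As $B^{d+1}_n\subseteq B^d_n$, it follows that
  $\Phi(S)^{d+1}_n\subseteq\Phi(S)^d_n$. Finally, if $K\in S^d_n$,
  then by \eqref{last} the ladder with all terms equal to $\infty$
  witnesses that $K\in\Phi(S)^d_{n+1}$.
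\end{proof}

From now on, let $S(0)$ be the largest system, so that $S(0)^d_n$
consists of all nonempty compact sets when $n>d$. Put
$S(i+1)=\Phi(S(i))$. This sequence is decreasing by monotonicity. Let
$F$ be its intersection. Monotonicity gives $\Phi(F)\subseteq F$, and
Lemma \ref{operator}(a) gives the reverse inclusion. Thus
$$F=\Phi(F).$$
By Lemma \ref{operator}(b) we have
$S(i+1)^d_n\subseteq S(i)^d_n\subseteq S(i+1)^d_{n+1}$. Hence the
stacks $S(i)^d_n$ and $F^d_n$ increase with $n$. We define
$$I=K(X)\setminus\bigcup_{n<\omega}F^0_n.$$
This is a hereditary $\gdelta$ family, and $I\subseteq I_0$ because
$B\subseteq F$.

The next lemma is our tool for proving that a set is positive.

\begin{lemma}\label{coinduction}
  Let $T$ be a set of triples $(K,d,n)$, where $K$ is a nonempty
  compact set and $d<n<\omega$. Suppose that for each $(K,d,n)\in T$
  there are a $(d,n)$-ladder $l_0,\ldots,l_k$ and sets
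  $Q_j\in F^d_{n-1}$, $j<k$, with the following property: for every
  $j<k$ and $x\in Q_j$ there is $(M,d+1,m)\in T$ such that
  $$M\subseteq K\cap\ball(r_{l_j},x)\quad\mbox{and}\quad
  m\leq l_{j+1}.$$
  Then $K\in F^d_n$ for every $(K,d,n)\in T$.
\end{lemma}

\begin{proof}
  We show by induction on $i$ that $K\in S(i)^d_n$ for all
  $(K,d,n)\in T$. This is clear for $i=0$. Assume it for $i$ and fix
  $(K,d,n)\in T$, together with its ladder and sets $Q_j$. For
  $x\in Q_j$, the corresponding set $M$ belongs to
  $S(i)^{d+1}_m\subseteq S(i)^{d+1}_{l_{j+1}}$. Therefore
  $Q_j\subseteq L^d_{S(i)}(K,l_j,l_{j+1})$. Since
  $Q_j\in F^d_{n-1}\subseteq S(i)^d_{n-1}$, the ladder witnesses that
  $K\in S(i+1)^d_n$.
\end{proof}

\begin{lemma}\label{deeper}
  \begin{itemize}
  \item[(a)] If $K\in F^d_n\setminus(B^d_n\cup F^d_{n-1})$, then there
    is a witness for $K\in\Phi(F)^d_n$ with $l_{k-1}<\infty$.
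  \item[(b)] For every $d$ we have
    $\bigcup_{n<\omega}F^d_n=K(X)\setminus I$.
  \item[(c)] Every $K\in I_0\setminus I$ has $I$-positive compact
    subsets of arbitrarily small diameter.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) A witness exists since $F=\Phi(F)$ and $K\notin B^d_n$. If we
  had $l_{k-1}=\infty$, then by \eqref{last} the last layer would be
  $K$, so $K\in F^d_{n-1}$.

  (b) The inclusion from left to right follows from
  $F^d_n\subseteq F^0_n$. For the other one, it is enough to show that
  each $K\in F^d_n$ belongs to $F^{d+1}_m$ for some $m<\omega$. If
  $K\notin I_0$, this holds because $B$ is a presentation. If
  $K\in I_0$, take the least $n$ with $K\in F^d_n$ and a witness as in
  (a). Then $l_1<\infty$, as $k\geq2$. The first layer belongs to a
  stack, so it contains a point $x$. Now
  $K\cap\ball(r_{l_0},x)\in F^{d+1}_{l_1}$, and so
  $K\in F^{d+1}_{l_1}$.

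  (c) The set $K\cap\ball(r_{l_0},x)$ just found is $I$-positive and
  has diameter at most $2r_d$. By (b), $d$ can be taken arbitrarily
  large.
\end{proof}

\section{Countable additivity and the covering property}
\label{sec:covering}

We keep the notation of Section \ref{sec:fixed}. The first two lemmas
hold for every choice of the presentation and the radii.

\begin{lemma}\label{kernel}
  Every compact set outside $I$ contains an $I$-perfect set.
\end{lemma}

\begin{proof}
  A compact set outside $I_0$ contains an $I_0$-perfect set, and this
  set is $I$-perfect because $I\subseteq I_0$. It remains to deal with
  the sets $K\in I_0\setminus I$. For such $K$ put
  $$K'=\{x\in K:K\cap\ball(\varepsilon,x)\notin I
  \mbox{ for every }\varepsilon>0\}.$$
  This set is compact and increases with $K$. It is nonempty, since by
  Lemma \ref{deeper}(c) some sequence of $I$-positive subsets of $K$
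  converges to a singleton.

  \begin{claim}\label{derivative}
    If $K\in I_0\setminus I$, then $K'\notin I$.
  \end{claim}

  \begin{proof}
    Let $T$ consist of all triples $(K',d,n)$ such that
    $K\in I_0\setminus I$, $d<\omega$ and $n$ is the least number with
    $K\in F^{d+1}_n$. Such an $n$ exists by Lemma \ref{deeper}(b). It
    is enough to check that $T$ satisfies the hypothesis of Lemma
    \ref{coinduction}.

    Fix $K,d,n$ as above and put $k=2^n+d$. By Lemma \ref{deeper}(a),
    membership of $K$ in $F^{d+1}_n$ is witnessed by a
    $(d+1,n)$-ladder $l_0,\ldots,l_{k+1}$ with $l_k<\infty$. We
    discard its last layer. That is, we use the $(d,n)$-ladder
    $l_0,\ldots,l_{k-1},\infty$ and the sets
    $$Q_j=L^{d+1}_F(K,l_j,l_{j+1})\in F^{d+1}_{n-1}\subseteq
    F^d_{n-1},\qquad j<k.$$
    Let $j<k$ and $x\in Q_j$. The set $M=K\cap\ball(r_{l_j},x)$
    belongs to $F^{d+2}_{l_{j+1}}$, and $l_{j+1}$ is finite. So
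    $M\in I_0\setminus I$ and $(M',d+1,m)\in T$ for some
    $m\leq l_{j+1}$. Since $M'\subseteq K'\cap\ball(r_{l_j},x)$, this
    triple is as required.
  \end{proof}

  Now let $K\in I_0\setminus I$. Any portion of $K'$ contains
  $K'\cap\ball(\varepsilon,x)$ for some $x\in K'$ and $\varepsilon>0$.
  The set $M=K\cap\ball(\varepsilon,x)$ is in $I_0\setminus I$ by the
  definition of $K'$. So the portion contains $M'$, which is
  $I$-positive by Claim \ref{derivative}. Hence $K'$ is $I$-perfect.
\end{proof}

\begin{lemma}\label{fusion}
  Every dense $\gdelta$ subset of an $I$-perfect set contains a
  compact set outside $I$.
\end{lemma}

\begin{proof}
  Let $P$ be $I$-perfect and let $G=\bigcap_dU_d$, where the sets
  $U_d$ are dense and relatively open in $P$. For a portion $Q$ of $P$
  and $d<\omega$, Lemma \ref{deeper}(b) gives a number $n=n(Q,d)$ such
  that $Q\in F^d_{n-1}$. In particular, $n(Q,d)>d$.

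  We construct a finitely branching tree without terminal nodes and
  attach a portion $P_s$ of $P$ to each node $s$. To the root we
  attach $P$. Suppose that $s$ has height $|s|=d$ and that
  $P_s=\cl(V)$, where $V$ is relatively open in $P$. Put
  $n_s=n(P_s,d)$ and $k=2^{n_s}+d$. The immediate successors of $s$
  are chosen in $k$ rounds, along with a $(d,n_s)$-ladder which starts
  with $l_0=n_s$.

  In round $j<k$ we are given a finite $l_j$. The set $V\cap U_d$ is
  relatively open in $P$ and dense in $P_s$. Choose a finite subset of
  it which comes within $r_{l_j}/2$ of every point of $P_s$. Around
  each point of this finite set take a portion of $P$ which has
  diameter at most $r_{l_j}/2$ and is contained in $V\cap U_d$. Attach
  these portions to new immediate successors of $s$. Thus for every
  $x\in P_s$, the set $\ball(r_{l_j},x)$ contains $P_t$ for some node
  $t$ created in round $j$. If $j<k-1$, choose a finite
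  $l_{j+1}\geq l_j$ such that $l_{j+1}\geq n(P_t,d+1)$ for all nodes
  $t$ created in this round. After the last round put $l_k=\infty$.

  For each node $s$ let
  $$K_s=\bigcap_{h\geq|s|}\ \bigcup\{P_t:t\mbox{ extends }s
  \mbox{ and }|t|=h\}.$$
  This is a decreasing intersection of nonempty compact sets, and
  $K_t\subseteq K_s\cap P_t$ whenever $t$ extends $s$. The triples
  $(K_s,|s|,n_s)$ satisfy the hypothesis of Lemma \ref{coinduction},
  with the ladder constructed at $s$ and with $Q_j=P_s$ for all $j$.
  Indeed, for $x\in P_s$ and $j<k$ there is a node $t$ created in
  round $j$ such that $K_t\subseteq K_s\cap\ball(r_{l_j},x)$, and this
  node satisfies $n_t\leq l_{j+1}$.

  It follows that the set $K_s$ corresponding to the root is not in
  $I$. It is contained in $G$, since all portions at height $d+1$ are
  contained in $U_d$.
\end{proof}

So far nothing prevents singletons from being positive. This is where
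the choice of the radii matters.

\begin{lemma}\label{radii}
  Given a presentation $B$ of $I_0$ and a $\fsigma$ family
  $\mathcal A\subseteq I_0$, there are numbers $\delta_l>0$ such that
  $\mathcal A\subseteq I$ whenever $r_l\leq\delta_l$ for all
  $l<\omega$.
\end{lemma}

\begin{proof}
  Write $\mathcal A$ as an increasing union of closed families
  $\mathcal A_m$. The compact families $\mathcal A_m$ and $B^0_m$ are
  disjoint, and $\ball(\varepsilon,K)$ is within Hausdorff distance
  $\varepsilon$ of $K$. So there is a decreasing sequence of numbers
  $\varepsilon_m>0$ such that
  \begin{equation}\label{apart}
    \ball(\varepsilon_m,K)\notin B^0_m\quad\mbox{for all }
    K\in\mathcal A_m.
  \end{equation}
  Put $\delta_l=2^{-l}\varepsilon_l$ and assume that $r_l\leq\delta_l$
  for all $l$. Then $\sum_{l>m}r_l\leq\varepsilon_m$.

  We claim that for every $K\in F^d_n$ there is $m$ with $d<m\leq n$
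  such that
  $$\ball(r_{m+1}+\ldots+r_n,K)\in B^d_m.$$
  The proof is by induction on $n$, and the case $n\leq d$ is vacuous.
  If $K\in B^d_n$, take $m=n$. Otherwise $K$ has a witness. By
  \eqref{last}, its last layer is contained in $\ball(r_n,K)$. Hence
  $\ball(r_n,K)\in F^d_{n-1}$, and we conclude by the inductive
  assumption and the triangle inequality.

  Now suppose that $K\in\mathcal A_d$ and $K\notin I$. By Lemma
  \ref{deeper}(b), $K\in F^d_n$ for some $n$. So for some $m>d$ we
  have $\ball(\varepsilon_m,K)\in B^d_m\subseteq B^0_m$. As
  $K\in\mathcal A_m$, this contradicts \eqref{apart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Take any presentation of $I_0$ and choose the radii as in Lemma
  \ref{radii} for the closed family of all singletons. The resulting
  family $I\subseteq I_0$ is hereditary, $\gdelta$ and contains all
  singletons. It is a $\sigma$-ideal by Lemmas \ref{kernel} and
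  \ref{perfect}(b). It has the covering property by Lemmas
  \ref{fusion} and \ref{perfect}(a).

  Suppose that $I_0$ is invariant under a compact group $H$ of
  isometries. Replace each $B^d_n$ by $\{hK:h\in H,\ K\in B^d_n\}$
  before choosing the radii. These families are closed by compactness
  of $H$, so they form an $H$-invariant presentation. Since isometries
  preserve balls, $\Phi$ takes $H$-invariant systems to $H$-invariant
  systems. Hence all $S(i)$ are $H$-invariant, and so are $F$ and $I$.
\end{proof}

\section{Approximation of the classical $\sigma$-ideals}
\label{sec:between}

Below, $W$ denotes the Kantorovich metric on $\Prob(X)$, which induces
the weak$^*$ topology. We need the following property of it. Suppose
that $\mu$ is finitely supported, with mass $a_x$ at $x$, and that
each $\nu_x\in\Prob(X)$ is carried by $\ball(r,x)$. Then
$W(\mu,\sum_xa_x\nu_x)\leq r$.

\begin{proof}[Proof of Theorem \ref{between}]
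  If $\mathcal A$ is $\fsigma$, repeat the proof of Theorem
  \ref{main}, applying Lemma \ref{radii} to $\mathcal A$ together with
  the singletons.

  Suppose that $\mathcal A$ is of Rajchman type, with functions $p_t$.
  Let $C_n$ be increasing stacks with union $K(X)\setminus I_0$. For
  $n>d$ put
  $$B^d_n=\{K\in C_n:\exists\mu\in\Prob(K)\ \forall t\geq n\ \
  p_t(\mu)\leq2^{-d}\}.$$
  These are stacks, since $\Prob(X)$ is compact and the functions
  $p_t$ are continuous. They form a presentation of $I_0$, since each
  $K\notin I_0$ lies outside $\mathcal A$ and so carries a measure
  with $p_t(\mu)\to0$.

  Choose the radii so small that Lemma \ref{radii} applies to the
  singletons and that, for every $l<\omega$,
  \begin{equation}\label{uniform}
    W(\mu,\nu)\leq2r_l\ \mbox{ implies }\
    |p_t(\mu)-p_t(\nu)|\leq2^{-l}\mbox{ for all }t<l.
  \end{equation}
  As before, the resulting $I\subseteq I_0$ is a $\gdelta$
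  $\sigma$-ideal with the covering property. We have to show that no
  $I$-positive set belongs to $\mathcal A$.

  \begin{claim}\label{almost}
    For every $K\notin I$ and $\eta>0$ there is $\mu\in\Prob(K)$ with
    $\limsup_tp_t(\mu)<\eta$.
  \end{claim}

  \begin{proof}
    Put $e(d,n)=2^{2-d}-2^{1-n}$. For $n>d$ and every $m<\omega$ we
    have
    \begin{equation}\label{errors}
      e(d+1,m)\leq2^{1-d}\leq e(d,n-1)=e(d,n)-2^{1-n}.
    \end{equation}
    Fix $N<\omega$. We first show that
    \begin{itemize}
    \item[$(\dagger)$] every $K\in F^d_n$ carries a probability
      measure $\mu$ such that $p_t(\mu)\leq e(d,n)$ whenever
      $n\leq t\leq N$.
    \end{itemize}
    This is trivial if $n\leq d$ or $n>N$, and hence for all $n$ if
    $d\geq N$. We proceed by downward induction on $d$ and, for a
    fixed $d$, by upward induction on $n$.

    Let $K\in F^d_n$. If $K\in B^d_n$ or $K\in F^d_{n-1}$, then
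    $(\dagger)$ follows from \eqref{errors} and either the definition
    of $B$ or the inductive assumption. Otherwise take a witness
    $l_0,\ldots,l_k$ with $l_{k-1}<\infty$, and let
    $Q_j=L^d_F(K,l_j,l_{j+1})\in F^d_{n-1}$ for $j<k$.

    Fix $j<k$. By the induction on $n$, there is $\mu_j\in\Prob(Q_j)$
    with $p_t(\mu_j)\leq e(d,n-1)$ for $n\leq t\leq N$. Choose a
    finitely supported probability measure on $Q_j$ within distance
    $r_{l_j}$ of $\mu_j$, and let $a_x$ be its mass at $x$. By the
    induction on $d$ and \eqref{errors}, for each $x\in Q_j$ there is
    $\nu_x\in\Prob(K\cap\ball(r_{l_j},x))$ with
    $p_t(\nu_x)\leq e(d,n-1)$ for $l_{j+1}\leq t\leq N$. (If
    $l_{j+1}=\infty$, any probability measure on this nonempty set
    will do.) Put $\lambda_j=\sum_xa_x\nu_x$. Then
    $\lambda_j\in\Prob(K)$ and $W(\mu_j,\lambda_j)\leq2r_{l_j}$.

    Let $n\leq t\leq N$. If $t<l_j$, then
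    $p_t(\lambda_j)\leq e(d,n-1)+2^{-n}$ by \eqref{uniform}. If
    $t\geq l_{j+1}$, then $p_t(\lambda_j)\leq e(d,n-1)$ by convexity.
    At most one $j$ satisfies $l_j\leq t<l_{j+1}$, and for this $j$ we
    have $p_t(\lambda_j)\leq1$. Since $k\geq2^n$, the average
    $\mu=\frac1k\sum_{j<k}\lambda_j$ satisfies
    $$p_t(\mu)\leq e(d,n-1)+2^{-n}+\tfrac1k\leq e(d,n).$$
    This proves $(\dagger)$.

    Now let $K\notin I$. Pick $d$ with $2^{2-d}<\eta$ and $n$ with
    $K\in F^d_n$. A cluster point, as $N\to\infty$, of the measures
    given by $(\dagger)$ satisfies $p_t(\mu)\leq2^{2-d}$ for all
    $t\geq n$.
  \end{proof}

  The rest of the proof adapts the argument by which Kechris and
  Louveau obtained a Borel basis for $U_0$ (see \cite{kl.book}). Let
  $K\notin I$ and let $P\subseteq K$ be $I$-perfect. For $\eta>0$ put
  $$R_\eta=\{\mu\in\Prob(P):\limsup_tp_t(\mu)<\eta\}.$$
  This set is convex. By Claim \ref{almost}, applied to the portions
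  of $P$, its closure contains all Dirac measures on $P$. Hence
  $R_\eta$ is dense in $\Prob(P)$.

  \begin{claim}\label{average}
    For every $\mu\in\Prob(P)$ and $\eta>0$ there is $\nu\in R_\eta$
    such that $p_t(\nu)\leq p_t(\mu)+2\eta$ for all $t$.
  \end{claim}

  \begin{proof}
    Take $k\geq1/\eta$ and put $t_0=0$. Given $t_j$, choose
    $\nu_j\in R_\eta$ so close to $\mu$ that
    $p_t(\nu_j)\leq p_t(\mu)+\eta$ for $t<t_j$. Then choose
    $t_{j+1}>t_j$ such that $p_t(\nu_j)\leq\eta$ for $t\geq t_{j+1}$.
    For each $t$, the inequality $p_t(\nu_j)\leq p_t(\mu)+\eta$ fails
    for at most one $j$. So $\nu=\frac1k\sum_{j<k}\nu_j$ is as
    required.
  \end{proof}

  Using Claim \ref{average}, choose $\mu_i\in R_{2^{-i}}$ such that
  $p_t(\mu_{i+1})\leq p_t(\mu_i)+2^{-i}$ for all $i$ and $t$. Let
  $\mu\in\Prob(P)$ be a cluster point of this sequence. Then
  $p_t(\mu)\leq p_t(\mu_i)+2^{1-i}$ for all $i$ and $t$, so
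  $\limsup_tp_t(\mu)\leq3\cdot2^{-i}$ for every $i$. Thus
  $p_t(\mu)\to0$ and $K\notin\mathcal A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intersection}]
  By Lemma \ref{perfect}(a), $A$ contains a dense $\gdelta$ subset $G$
  of an $I_1$-perfect set $P$. Let $I_0$ be the family of compact sets
  which contain no portion of $P$. It includes $I_1$, and it is a
  $\sigma$-ideal by the Baire category theorem. It is $\gdelta$, since
  it suffices to consider the portions given by a countable base of
  $P$. Applying Theorem \ref{between} to $I_0$ and the family which
  generates $I_1$, we get a $\gdelta$ $\sigma$-ideal $I$ with the
  covering property such that $I_1\subseteq I\subseteq I_0$. Every set
  in $I^\ext$ meets $P$ in a relatively meager set, so $G$ and $A$ are
  not in $I^\ext$. For the last assertion, let $A$ range over the
  compact sets outside $I_1$.
\end{proof}

\section{Ideals on countable sets}\label{sec:katetov}

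We use the following facts from \cite[Theorems 1.3 and 1.4, Corollary
1.5]{kwela.sabok}. Every analytic ideal with a topological
representation is isomorphic to $J_{I_0}$ for some $\gdelta$
$\sigma$-ideal $I_0$ on a compact metric space. Conversely, $J_I$ is
$\fsigmadelta$ whenever $I$ is a $\gdelta$ $\sigma$-ideal.

\begin{proof}[Proof of Theorem \ref{katetov}]
  We may assume that the given ideal is $J_{I_0}$, on a countable
  dense set $D\subseteq X$, and that $I_0$ is $\gdelta$. Let
  $I\subseteq I_0$ be as in Theorem \ref{main} and put $J=J_I$. Then
  $J$ is $\fsigmadelta$ and $J\subseteq J_{I_0}$.

  Let $I'$ be a $\sigma$-ideal with $(*)$ on a compact metric space
  $(X',\rho')$ with a countable dense set $D'$. Let $b\subseteq D$ be
  outside $J$ and let $f:b\to D'$ be any function. It is enough to
  find $a\subseteq b$ such that $a\notin J$ and $f(a)\in J_{I'}$.

  Take an $I$-perfect set $P\subseteq\cl(b)$, and let
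  $R\subseteq X\times X'$ be the closure of the graph of $f$. The set
  $R$ is compact and its projection to $X$ is $\cl(b)$. So there is a
  Borel function $g:P\to X'$ whose graph is contained in $R$. Let $G$
  be a dense $\gdelta$ subset of $P$ such that $g\restriction G$ is
  continuous, and let $E$ be a countable dense subset of $G$. By
  $(*)$, there is a $\gdelta$ set $G'\supseteq g(E)$ all of whose
  compact subsets belong to $I'$. The set $G\cap g^{-1}(G')$ is a
  dense $\gdelta$ subset of $P$, so it is not in $I^\ext$. By the
  covering property, it contains a compact set $K\notin I$. The image
  $g(K)$ is a compact subset of $G'$, so $g(K)\in I'$.

  Choose a sequence of points $x_i\in K$ each tail of which is dense
  in $K$. Since $(x_i,g(x_i))\in R$, there are $y_i\in b$ such that
  $$\rho(y_i,x_i)<2^{-i}\quad\mbox{and}\quad
  \rho'(f(y_i),g(x_i))<2^{-i}.$$
  Put $a=\{y_i:i<\omega\}$. Then $K\subseteq\cl(a)$, so $a\notin J$.
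  On the other hand, $\cl(f(a))$ is contained in the union of $g(K)$
  and the countable set $f(a)$. Hence $\cl(f(a))\in I'$, which means
  that $f(a)\in J_{I'}$.
\end{proof}

\end{document}
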